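\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newenvironment{ro}{\begin{enumerate}[\upshape(i)]}{\end{enumerate}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coprod}{Coprod}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\T}{\mathscr T}
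\newcommand{\CC}{\mathscr C}
\newcommand{\Y}{\widetilde{\mathscr Y}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Dperf}{\mathbf D^{\mathrm{perf}}}
\newcommand{\Db}{\mathbf D^b_{\mathrm{coh}}}
\newcommand{\Dm}{\mathbf D^-_{\mathrm{coh}}}
\newcommand{\Dqc}{\mathbf D_{\mathrm{qc}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\bN}{\mathbf N}
\newcommand{\bK}{\mathbf K}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bX}{\mathbf X}
\newcommand{\E}{\mathrm E}
\newcommand{\kos}{/\!\!/}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\ogen}[1]{\overline{\langle#1\rangle}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Brown representability without a strong generator]{Homological functors on $\T^b_c$, and Brown representability without a strong generator}
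\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We generalize the second of Neeman's two Brown representability theorems for approximable triangulated categories. For schemes the outcome is the following.

Let $X$ be proper over an arbitrary noetherian ring $R$. Then $\Dperf(X)\op$ is equivalent to the category of finite homological functors on $\Db(X)$. The locally finite homological functors are all represented by objects of $\Dm(X)$ if and only if $\depth R_\m$ is bounded as $\m$ ranges over the closed points in the image of $X$. In particular they are whenever $R$ is finite-dimensional. Neeman proved these representability statements for $R$ excellent and finite-dimensional.

The abstract theorem needs no enhancement, and it contains Neeman's. It also applies to every locally Hom-finite category with a compact silting object, for instance to spectra, where there is no strong generator.
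\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a scheme proper over a noetherian ring $R$. Neeman~\cite{N} recovers $\Db(X)$ as the category of finite cohomological functors on $\Dperf(X)$. He also proves the mirror statement, recovering $\Dperf(X)$ from $\Db(X)$, but here $R$ must be excellent and finite-dimensional. The asymmetry comes from the abstract theorems behind these results, the second of which assumes a strong generator. This article is about what happens without one. We first fix the setting.

\begin{notation}\label{N:setup}
Throughout, $R$ is a commutative noetherian ring and $\T$ is an $R$--linear approximable triangulated category \cite[Definition~0.25]{N}. It has a compact generator $G$, and we assume that $\Hom(G,\Sigma^iG)$ is a finite $R$--module for every $i$. We use the $t$--structure generated by $G$, and put $\T^{[a,b]}=\T^{\geq a}\cap\T^{\leq b}$. An object $X$ lies in $\T^-_c$ if for each $n$ there is a triangle $E\to X\to D$ with $E$ compact and $D\in\T^{\leq-n}$. The bounded objects of $\T^-_c$ form $\T^b_c$. We write $\Supp\T$ for the support of the $R$--module $\Hom(G,G)$.

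Homological functors are $R$--linear and take values in $R$--modules. A homological functor $H$ on $\T^b_c$ is \emph{locally finite} if, for each $B\in\T^b_c$, the modules $H(\Sigma^iB)$ are finite and vanish for $i\ll0$. It is \emph{finite} if they also vanish for $i\gg0$. We study the functor
\[
\Y:[\T^-_c]\op\longrightarrow\Hom_R\big(\T^b_c,R\text{--Mod}\big),\qquad \Y(A)=\Hom(A,-).
\]
\end{notation}

By \cite[Theorem~0.4(ii)]{N}, the functor $\Y$ is full, its essential image is the class of locally finite homological functors, and it identifies $[\T^c]\op$ with the finite ones, provided that
\begin{equation}\label{SG}\tag{SG}
\T=\ogen{G'}_N\quad\text{for some }G'\in\T^b_c\text{ and some }N>0.
\end{equation}
That is, every object is built in $N$ steps from coproducts of shifts of $G'$. We isolate two consequences of \eqref{SG}.

\begin{defin}\label{D:hyp}
\leavevmode
\begin{ro}
\item $\T$ has \emph{enough bounded objects} if there is an integer $c\geq0$ such that, for all $a\leq b$, every morphism from an object of $\T^-_c$ to an object of $\T^{[a,b]}$ factors through $\T^b_c\cap\T^{[a-c,b+c]}$.
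\item $\T$ has \emph{generated fibers} if for every maximal ideal $\m$ there is a $Y\in\T^b_c$ such that, for all $a\leq b$, the objects of $\T^b_c\cap\T^{[a,b]}$ annihilated by a power of $\m$ lie in $\gen Y^{[a,b]}$.
\end{ro}
Here $\gen Y^{[a,b]}$ is the closure of $\{\Sigma^{-i}Y\mid a\leq i\leq b\}$ under extensions and direct summands.
\end{defin}

The first condition holds whenever a preferred $t$--structure restricts to $\T^-_c$. The second concerns one closed point at a time and puts no bound on the number of extensions. Its only purpose is to make the following properties automatic.

\begin{defin}\label{D:bdd}
A homological functor $H$ on $\T^b_c$ is \emph{bounded above at $\m$} if there is an integer $a$ with $H(B)_\m=0$ for all $B\in\T^b_c\cap\T^{\geq a}$. It is \emph{bounded below at $\m$} if the same holds with $\T^{\leq-a}$ in place of $\T^{\geq a}$. The integer $a$ may depend on $\m$.
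\end{defin}

The main result is

\begin{theorem}\label{T:main}
Let $\T$ be as in Notation~\ref{N:setup}, with enough bounded objects. Let $\delta$ be the supremum of $\depth R_\m$ over the maximal ideals $\m\in\Supp\T$.
\begin{ro}
\item The functor $\Y$ is full. It restricts to an equivalence between $[\T^c]\op$ and the category of finite homological functors that are bounded above and below at every maximal ideal.
\item If $\delta<\infty$, the essential image of $\Y$ consists of the locally finite homological functors that are bounded above at every maximal ideal.
\item If $\delta=\infty$, there is a locally finite homological functor which vanishes on $\T^b_c\cap\T^{\geq1}$ and is not in the essential image of $\Y$.
\item If $\T$ has generated fibers, the conditions at the maximal ideals may be deleted from \textup{(i)} and \textup{(ii)}.
\end{ro}
\end{theorem}

Hypothesis \eqref{SG} implies both conditions of Definition~\ref{D:hyp}, and also $\delta<\infty$; see Example~\ref{E:SG} and Remark~\ref{R:SGdepth}. Thus Theorem~\ref{T:main} contains \cite[Theorem~0.4(ii)]{N}. In the two basic families of examples the conditions of Definition~\ref{D:hyp} always hold.

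\begin{example}\label{E:introX}
Let $X$ be proper over any noetherian ring $R$. By Example~\ref{E:schemes} we obtain:
\begin{ro}
\item $\Dperf(X)\op$ is equivalent to the category of finite homological functors on $\Db(X)$.
\item $\Y$ is full on $\Dm(X)\op$. Its essential image is the class of all locally finite homological functors if and only if $\depth R_\m$ is bounded on the closed points in the image of $X$.
\end{ro}
So excellence is never needed, and finite Krull dimension is not needed in (i). The condition in (ii) holds if $\dim R<\infty$. It fails for $X=\Spec R$ with $R$ Nagata's regular ring of infinite dimension. In particular \eqref{SG} cannot simply be erased from Neeman's theorem.

Hypothesis \eqref{SG} can fail in finite dimension too. If $R$ is a domain whose regular locus is not open, then $\Db(\Spec R)$ does not even have a classical generator~\cite{IT}.
\end{example}

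\begin{example}\label{E:introS}
Suppose $\Hom(G,\Sigma^iG)=0$ for all $i>0$. By Example~\ref{E:silting}, the category $[\T^c]\op$ is always equivalent to the category of finite homological functors on $\T^b_c$, and the locally finite ones all come from $\T^-_c$ exactly when $\delta<\infty$. This covers finite $R$--algebras, connective dg algebras with degreewise finite cohomology, and spectra. For spectra \eqref{SG} is false, since objects of $\T^b_c$ are $K(1)$--acyclic and the sphere is not.
\end{example}

\begin{corollary}
Let $X$ and $X'$ be proper over a noetherian ring $R$, and let $\Phi:\Db(X)\to\Db(X')$ be an $R$--linear triangulated functor. There is a functor $\Psi:\Dperf(X')\to\Dperf(X)$ with natural isomorphisms $\Hom(\Psi P,B)\cong\Hom(P,\Phi B)$.
\end{corollary}

\begin{proof}
The homological functor $\Hom(P,\Phi(-))$ is finite. Apply Example~\ref{E:introX}(i).
\end{proof}

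\begin{problem}
Does every $\T$ as in Notation~\ref{N:setup} satisfy the conditions of Definition~\ref{D:hyp}? We have neither a proof nor a counterexample, even when $R$ is a field. Thus the answer given here is complete for proper schemes and for categories with a compact silting object, but for general $\T$ it is conditional.
\end{problem}

\begin{remark}
For projective schemes over a field, Example~\ref{E:introX}(i) goes back to Rouquier~\cite[Corollary~7.51]{Ro}; see also Ballard~\cite{Ba}. Neeman's version for excellent, finite-dimensional $R$ rests on Aoki's proof of \eqref{SG} in~\cite{Ao}.

The later results we know of keep a hypothesis of this kind. Manali Rahul~\cite{MR} assumes $X$ quasiexcellent and finite-dimensional. Goodbody~\cite{Go} proves reflexivity of dg categories by appeal to \eqref{SG}, and this includes his corollary on proper schemes. Bondarko~\cite{Bo} and Rossanigo~\cite{Rs} use regular alterations. Rossanigo works with enhanced functors, following Ben-Zvi, Nadler and Preygel~\cite{BNP}. In the enhanced, affine setting Lurie~\cite[Section~3.6]{Lu} has a related criterion over rings with a dualizing complex. Chen, Sun and Zhang~\cite{CSZ} represent functors on the Brown--Comenetz duals of compact objects, over a field and given a compact silting object.
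\end{remark}

\begin{remark}
We use Neeman's first representability theorem, but not his second. The proof of Theorem~\ref{T:main}(i) localizes an argument of Bondal and Van den Bergh~\cite{BV} and Rouquier~\cite{Ro}, in the form given in \cite[Section~5]{N}.

Part (ii) takes more work. A homological functor on $\T^b_c$ is represented by a pro-object, and the task is to show that its cohomology pro-modules are constant. The functor is only known to be finite on $\T^b_c$, so we must connect $\T^b_c$ to injective $R$--modules. Section~\ref{S:lat} does this near the generic point of each irreducible closed set. The result is a spectral sequence, which Section~\ref{S:const} analyzes in the manner of the depth formula for complexes~\cite{FI}.
\end{remark}

\section{Basics}

We write $\pi^iX=\Hom(G,\Sigma^iX)$. Thus $\T^{\geq n}$ consists of the $X$ with $\pi^iX=0$ for $i<n$, while $\T^{\leq0}$ is the closure of $\{\Sigma^iG\mid i\geq0\}$ under coproducts and extensions. The class $\Coprod_1(G[a,b])$ consists of the coproducts of objects $\Sigma^{-i}G$ with $a\leq i\leq b$. One puts $\Coprod_{N+1}=\Coprod_1\star\Coprod_N$, and $\ogen G_N^{[a,b]}$ is the class of direct summands of objects in $\Coprod_N(G[a,b])$. The \emph{fiber} of a morphism is the desuspension of its cone. A \emph{localization} $S$ of $R$ is a ring of fractions.

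\begin{reminder}\label{R:N}
We need the following from \cite{N}.
\begin{ro}
\item The subcategories $\T^b_c\subset\T^-_c$ are thick in $\T^-$. If $P$ is compact then $\Hom(P,\T^{\leq-n})=0$ for $n\gg0$ (Lemma~2.8, Proposition~2.10).
\item Given $a$ and $b$, there are $N,n>0$ such that every $X\in\T^{\leq a}$ sits in a triangle $E\to X\to D$ with $E\in\ogen G_N^{[-n,n]}$ and $D\in\T^{\leq b}$ (Corollary~2.2, Proposition~2.6).
\item $\Hom(X,Y)$ is finite if $X\in\T^c$ and $Y\in\T^-_c$, or if $X\in\T^-_c$ and $Y\in\T^b_c$ (Lemmas~8.2 and~9.1).
\item Let $K$ be a cohomological functor on $\T^c$ with $K(\Sigma^iG)$ finite for all $i$ and zero for $i\ll0$. Then $K\cong\Hom(-,A)$ for some $A\in\T^-_c$. For $B\in\T^b_c$, each natural transformation $K\to\Hom(-,B)$ comes from a unique morphism $A\to B$ (Theorem~8.18, Lemma~8.19).
\item Every $X$ is the homotopy limit of its truncations $X^{\geq-n}$ (Proposition~3.2).
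\end{ro}
\end{reminder}

\begin{reminder}\label{R:kos}
We use Koszul objects as in \cite{BIK}. For $x\in R$ let $X/x$ be the cone of $x:X\to X$. Any homological functor $F$ gives an exact sequence
\[
0\to F(X)/x\to F(X/x)\to F(\Sigma X)[x]\to0,
\]
where $[x]$ denotes the kernel of $x$. Hence $x^2$ annihilates $X/x$, and so does $y^2$ if $y$ annihilates $X$. Iterating over generators $x_1,\dots,x_e$ of an ideal $\mathfrak a$ gives an object $X\kos\mathfrak a$ annihilated by a power of $\mathfrak a$. If $X\in\T^{[a,b]}$ then $X\kos\mathfrak a\in\T^{[a-e,b]}$.
\end{reminder}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(iv)}]
Let $H$ be locally finite, let $\m$ have $e$ generators, and take $Y$ as in Definition~\ref{D:hyp}(ii). Choose $a$ with $H(\Sigma^{-i}Y)=0$ for $i\geq a$. If $B\in\T^b_c\cap\T^{\geq a+e}$ then $H(B\kos\m)=0$, and $e$ applications of Nakayama's lemma give $H(B)_\m=0$. So $H$ is bounded above at $\m$. If $H$ is finite, the same argument shows that it is bounded below at $\m$.
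\end{proof}

The next lemma is the familiar ghost lemma; compare \cite{Ch}.

\begin{lemma}\label{L:ghost}
Suppose each morphism in $Z_0\to Z_1\to\cdots\to Z_N$ induces zero on $\pi^i$ for $|i|\leq n$. Then the composite annihilates every morphism $E\to Z_0$ with $E\in\ogen G_N^{[-n,n]}$.
\end{lemma}

\begin{proof}
We may assume there is a triangle $E_1\to E\to E'$ with $E_1\in\Coprod_1$ and $E'\in\Coprod_{N-1}$. The composite $E_1\to Z_1$ vanishes, so $E\to Z_1$ factors through $E'$. Now use induction.
\end{proof}

\begin{notation}\label{N:BC}
Let $P$ be a compact object annihilated by an ideal $\mathfrak a$, and let $J$ be an injective $R/\mathfrak a$--module. Brown representability gives an object $I_P(J)$ with
\[
\Hom(X,I_P(J))=\Hom_R(\Hom(P,X),J).
\]
Fix $b_P$ with $\Hom(P,\Sigma^jG)=0$ for $j>b_P$. Then $I_P(J)\in\T^{\geq-b_P}$. For $P=G$ we take $\mathfrak a=0$.
\end{notation}

\begin{lemma}\label{L:coapprox}
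Given $a\geq0$ there is an $n$ such that every $Z\in\T^{\geq0}$ sits in a triangle $Z'\to Z\to V$ with the following properties. The morphism $Z'\to Z$ factors through $\T^{\geq a+1}$, and $V$ is a finite iterated extension of objects $\Sigma^{-i}I_G(J)$ with $|i|\leq n$.
\end{lemma}

\begin{proof}
Take $N,n$ from Reminder~\ref{R:N}(ii) with $b=-1$, and put $Z_0=Z$. Given $Z_j$, embed $\pi^iZ_j$ in an injective $J_i$, and let $Z_{j+1}$ be the fiber of the resulting morphism $Z_j\to\bigoplus_{|i|\leq n}\Sigma^{-i}I_G(J_i)$. Then $Z_{j+1}\to Z_j$ induces zero on $\pi^i$ for $|i|\leq n$. Put $Z'=Z_N$; the cone $V$ has the required form.

Choose $E\to(Z')^{\leq a}\to D$ as in Reminder~\ref{R:N}(ii). By Lemma~\ref{L:ghost} the morphism $(Z')^{\leq a}\to Z$ factors through $D\in\T^{\leq-1}$, hence vanishes.
\end{proof}

\begin{reminder}\label{R:depth}
Let $L,M$ be finite $R$--modules. The zero module has infinite depth.
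\begin{ro}
\item The least $p$ with $\Ext^p(L,M)\neq0$ is the minimum of $\depth M_\q$ over $\q\in\Supp L$; see \cite[Proposition~1.2.10]{BH}.
\item If $\p\in\Supp L$, there is an $s\notin\p$ such that
\[
\depth L_\q=\depth L_\p+\depth(R/\p)_\q
\]
for all primes $\q\supset\p$ with $s\notin\q$; see \cite[Proposition~6.10.6]{EGA}.
\end{ro}
\end{reminder}

\begin{reminder}\label{R:pro}
A \emph{pro-module} over a noetherian ring is a pro-object $\bX=\{X_\lambda\}$ in the category of finite modules. Pro-modules form an abelian category, and levelwise exact sequences are exact. We call $\bX$ \emph{constant} if it is isomorphic to a finite module. The constant pro-modules are closed under kernels, cokernels and extensions \cite[Section~8.6]{KS}.

For any module $M$ put $\Ext^p(\bX,M)=\colim\Ext^p(X_\lambda,M)$. These groups have long exact sequences in $\bX$ and commute with localization. A pro-module vanishes if and only if it has no nonzero morphism to an injective module. It also vanishes if it does so at every maximal ideal. Indeed, a morphism $\bX\to L$ that is zero at $\m$ is zero on a neighborhood of $\m$, and finitely many neighborhoods suffice.
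\end{reminder}

\section{Examples}

Neither condition in Definition~\ref{D:hyp} changes if the $t$--structure is replaced by an equivalent one. One only has to enlarge $c$, and replace $Y$ by a finite sum of its shifts.

\begin{example}\label{E:SG}
Assume \eqref{SG}. By \cite[Lemma~9.4]{N} there is an $M$ with $\T^{[a,b]}\subset\ogen{G'}_N^{[a-M,b+M]}$ for all $a\leq b$. By \cite[Lemma~9.7]{N}, morphisms from $\T^-_c$ to this class factor through $\gen{G'}^{[a-M,b+M]}$. Hence $\T$ has enough bounded objects. Applying this to identity morphisms gives $\T^b_c\cap\T^{[a,b]}\subset\gen Y^{[a,b]}$ with $Y=\bigoplus_{|i|\leq M}\Sigma^iG'$. So $\T$ also has generated fibers.
\end{example}

The hypothesis of the next lemma is the one called \emph{noetherian} in \cite{N3}. It holds if some $t$--structure equivalent to ours restricts to $\T^-_c$.

\begin{lemma}\label{L:noeth}
Suppose there is an $N\geq0$ such that every $X\in\T^-_c$ sits in a triangle $D\to X\to B$ with $D\in\T^{\leq0}$ and $B\in\T^b_c\cap\T^{\geq-N}$. Then $\T$ has enough bounded objects.
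\end{lemma}

\begin{proof}
Take $f:X\to Z$ with $X\in\T^-_c$ and $Z\in\T^{[a,b]}$. Choose a triangle $E\to X\to D$ with $E$ compact and $D\in\T^{\leq a-N-3}$. By \cite[Lemma~1.8]{N2} the morphism $E\to Z$ factors through a compact $E'\in\T^{\leq b}$. Choose a triangle $D'\to E'\to B$ with $D'\in\T^{\leq a-1}$ and $B\in\T^b_c\cap\T^{\geq a-1-N}$. Then $B\in\T^{\leq b}$, and $E'\to Z$ factors through $B$. The morphism $E\to B$ extends to $X$ because $\Hom(\Sigma^{-1}D,B)=0$. The composite $X\to B\to Z$ is $f$ because $\Hom(D,Z)=0$.
\end{proof}

\begin{example}\label{E:schemes}
Let $X$ be proper over $R$ and $\T=\Dqc(X)$. By \cite[Section~4]{N} this is as in Notation~\ref{N:setup}, the standard $t$--structure is equivalent to ours, $\T^-_c=\Dm(X)$ and $\T^b_c=\Db(X)$. The set $\Supp\T$ is the image of $X$. Lemma~\ref{L:noeth} gives enough bounded objects.

Let $j:X_\m\to X$ be a closed fiber. Suppose $B\in\Db(X)$ has cohomology in degrees $[a,b]$ and is annihilated by a power of $\m$. Then $B$ is an iterated extension of objects $\Sigma^{-i}j_*\mathscr F$, with $a\leq i\leq b$ and $\mathscr F$ coherent on $X_\m$. As $X_\m$ is proper over a field, $\Dqc(X_\m)$ satisfies \eqref{SG} by \cite[Theorem~5.1]{Ao}. By Example~\ref{E:SG} all the $\mathscr F$ lie in $\gen Y^{[0,0]}$ for a single $Y\in\Db(X_\m)$. So $B\in\gen{j_*Y}^{[a,b]}$, and $\T$ has generated fibers.
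\end{example}

\begin{example}\label{E:silting}
Suppose $\Hom(G,\Sigma^iG)=0$ for $i>0$; approximability is then automatic \cite[Remark~4.3]{N}. The heart is the category of modules over the finite $R$--algebra $\Lambda=\Hom(G,G)$, and $\pi^i$ is the $i$th cohomology functor \cite{HKM}. By repeatedly killing the top cohomology with finitely many shifts of $G$, one sees that $X\in\T^-_c$ if and only if the $\pi^iX$ are finite and vanish for $i\gg0$. So Lemma~\ref{L:noeth} applies. The fibers are generated: take for $Y$ the sum of the finitely many simple $\Lambda/\m\Lambda$--modules.
\end{example}

\section{Homological functors and pro-modules}

From now on $\T$ has enough bounded objects, and $c$ is as in Definition~\ref{D:hyp}(i). A morphism from $\T^-_c$ to $Z\in\T^{\geq a}$ factors through some $Z^{\leq b}$, and therefore through $\T^b_c\cap\T^{\geq a-c}$.

\begin{notation}\label{N:ext}
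Let $H$ be a homological functor on the essentially small category $\T^b_c$. The pairs $(B,x)$ with $B\in\T^b_c$ and $x\in H(B)$ form a cofiltered category, since $H$ is homological. The formula
\[
H(Z)=\colim_{(B,x)}\Hom(B,Z)
\]
extends $H$ to a homological functor on $\T^+$. This is the left Kan extension. It is functorial in $H$ and respects direct sums of functors, and each element of $H(Z)$ comes from $H(B)$ along some morphism $B\to Z$.

For compact $P$ we define pro-modules $\bN^i_P=\{\Hom(P,\Sigma^iB)\}_{(B,x)}$. They satisfy
\begin{equation}\label{eq:I}
H(\Sigma^{-i}I_P(J))=\Hom(\bN^i_P,J),
\end{equation}
and for $f\in R$ there are exact sequences
\begin{equation}\label{eq:kos}
0\to\bN^i_P/f\to\bN^i_{\Sigma^{-1}(P/f)}\to\bN^{i+1}_P[f]\to0.
\end{equation}
Call a localization $S$ \emph{admissible} if $H\otimes S$ vanishes on $\T^{\geq a}$ for some $a$. In that case \eqref{eq:I} shows that $\bN^i_P\otimes S=0$ for $i\gg0$. We say that $H$ is \emph{constant over $S$} if all the $\bN^i_P\otimes S$ are constant.
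\end{notation}

\begin{lemma}\label{L:ext}
\leavevmode
\begin{ro}
\item For $A\in\T^-_c$, the extension of $\Y(A)$ to $\T^+$ is $\Hom(A,-)$.
\item If $H\otimes S$ vanishes on $\T^b_c\cap\T^{\geq a}$, it vanishes on $\T^{\geq a+c}$. If it vanishes on $\T^b_c\cap\T^{\leq-a}$, it vanishes on $\T^+\cap\T^{\leq-a-c}$.
\item $H$ respects coproducts of objects in $\T^{\geq a}$, for each $a$.
\end{ro}
\end{lemma}

\begin{proof}
(i) The natural map from the extension to $\Hom(A,Z)$ is onto, since $A\to Z$ factors through $\T^b_c$. If a composite $A\to B\to Z$ vanishes, then $A\to B$ lifts to the fiber of $B\to Z$, and the lift factors through $\T^b_c$. This gives injectivity.

(ii) This is immediate from Definition~\ref{D:hyp}(i).

(iii) On $\T^{\geq a}$ each $\Hom(B,-)$ agrees with $\Hom(E,-)$ for a compact $E$.
\end{proof}

\begin{prop}\label{P:full}
The functor $\Y$ is full, and it is faithful on $\T^c$.
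\end{prop}

\begin{proof}
By Lemma~\ref{L:ext}(i), a morphism $\varphi:\Y(A')\to\Y(A)$ extends to $\T^+$. It takes the truncation maps $A'\to(A')^{\geq-n}$ to compatible morphisms $A\to(A')^{\geq-n}$. These lift to an $f:A\to A'$ by Reminder~\ref{R:N}(v). Any morphism from $A'$ to $\T^b_c$ factors through a truncation, so $\Y(f)=\varphi$. If $\varphi=0$, then any such $f$ factors through $\T^{\leq-n}$ for all $n$. For compact $A$ this forces $f=0$.
\end{proof}

\begin{prop}\label{P:crit}
If $R$ is admissible and $H$ is constant over $R$, then $H\cong\Y(A)$ for some $A\in\T^-_c$.
\end{prop}

\begin{proof}
The functor $P\mapsto\bN^0_P$ satisfies the hypotheses of Reminder~\ref{R:N}(iv), so it is $\Hom(-,A)$ for some $A\in\T^-_c$. The projections $\bN^0_P\to\Hom(P,B)$ come from unique, hence compatible, morphisms $A\to B$. We get a natural transformation $\theta:H\to\Hom(A,-)$ on $\T^+$. By \eqref{eq:I} it is an isomorphism on every $\Sigma^{-i}I_G(J)$.

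Both functors vanish on $\T^{\geq a}$ for large $a$. Given $Z\in\T^+$, Lemma~\ref{L:coapprox} therefore gives a triangle $Z'\to Z\to V$ in $\T^+$ such that $\theta_V$ is invertible and both functors kill $Z'\to Z$. Thus
\[
0\to H(Z)\to H(V)\to H(\Sigma Z')
\]
is exact, and likewise for $\Hom(A,-)$. So $\theta_Z$ is injective for every $Z\in\T^+$. In particular $\theta_{\Sigma Z'}$ is injective, and it follows that $\theta_Z$ is bijective.
\end{proof}

\section{The proof of Theorem~\ref{T:main}(i)}

Let $S$ be a localization of $R$. A homological functor $F:\T\to S\text{--Mod}$ will be called \emph{good} if it respects coproducts and vanishes on $\T^{\leq-b}$ for some $b$. An example is $\Hom(P,-)\otimes S$ with $P$ compact.

\begin{lemma}\label{L:summand}
Let $F$ be good. Suppose each $F(\Sigma^iG)$ is a finite $S$--module and $F$ vanishes on $\T^{\geq a}$ for some $a$. Then $F$ is a direct summand of $\Hom(P,-)\otimes S$ for some compact $P$.
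\end{lemma}

\begin{proof}
Take $N,n$ from Reminder~\ref{R:N}(ii) for the integers $a$ and $-b$. An element $x\in F(P)$ defines $\varphi_x:\Hom(P,-)\otimes S\to F$. Choose a compact $P_1$ and $x_1\in F(P_1)$ such that $\varphi_{x_1}$ is onto at $\Sigma^{-i}G$ for $|i|\leq n$. Given $(P_j,x_j)$, choose finitely many morphisms $P_j\to\Sigma^{1-i}G$ which generate the kernels of $\varphi_{x_j}$ at the objects $\Sigma^{1-i}G$, $|i|\leq n$. Let $P_{j+1}\to P_j$ be the fiber of the morphism to their direct sum, and lift $x_j$ to $x_{j+1}\in F(P_{j+1})$.

We claim that $\varphi_{x_j}$ is onto on $\Coprod_j(G[-n,n])$. This is clear for $j=1$. Take a triangle $E_1\to E\to E'$ with $E_1\in\Coprod_1$ and $E'\in\Coprod_j$, and let $y\in F(E)$. By induction its image in $F(E')$ is $\varphi_{x_j}(u)$ for some $u$. The image of $u$ in $\Hom(P_j,\Sigma E_1)\otimes S$ lies in the kernel of $\varphi_{x_j}$, so it vanishes on $P_{j+1}$. Hence the restriction of $u$ to $P_{j+1}$ lifts to $u'\in\Hom(P_{j+1},E)\otimes S$. The difference $y-\varphi_{x_{j+1}}(u')$ comes from $F(E_1)$, where $\varphi_{x_{j+1}}$ is onto. This proves the claim.

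For any $Z$ choose $E\to Z^{\leq a}\to D$ as in Reminder~\ref{R:N}(ii). The maps $F(E)\to F(Z^{\leq a})\to F(Z)$ are onto, so $\varphi_{x_N}$ is an epimorphism. Its kernel is homological and satisfies the hypotheses of the lemma. Repeating the argument gives an exact sequence
\[
\Hom(Q,-)\otimes S\to\Hom(P_N,-)\otimes S\to F\to0.
\]
After clearing a denominator, the first map is induced by a morphism $P_N\to Q$. Let $P$ be its fiber. Then $F$ embeds in $\Hom(P,-)\otimes S$, and a lift of $x_N$ to $F(P)$ defines a retraction.
\end{proof}

\begin{lemma}\label{L:detect}
Choose $Y\in\T^b_c$ through which $G\to G^{\geq-2}$ factors. Let $\varphi$ be a morphism of good functors, invertible on $\Sigma^iY$ for all $i\geq i_0$. Then $\varphi$ is invertible on $\T^{\leq-i_0-2}$.
\end{lemma}

\begin{proof}
We know that $\varphi$ is invertible on $\T^{\leq-k}$ for $k\gg0$. Assuming this for some $k\geq i_0+3$, we prove it for $k-1$.

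For $i\geq k-3$ the objects $\Sigma^i(Y^{\leq-3})$ and $\Sigma^i(G^{\leq-3})$ lie in $\T^{\leq-k}$. By the five lemma $\varphi$ is invertible on $\Sigma^i(Y^{\geq-2})$ for these $i$, hence on the retract $\Sigma^i(G^{\geq-2})$. By the five lemma again it is invertible on $\Sigma^iG$ for $i\geq k-2$.

Consider the objects $Z$ such that $\varphi$ is onto at $\Sigma^{-1}Z$ and invertible at $\Sigma^jZ$ for all $j\geq0$. They are closed under coproducts and extensions, and include $\Sigma^iG$ for $i\geq k-1$. Hence they include $\T^{\leq-k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(i)}]
For compact $P$ the functor $\Y(P)$ is finite and bounded on both sides, by Reminder~\ref{R:N}. In view of Proposition~\ref{P:full}, it remains to represent a finite $H$ that is bounded above and below at every maximal ideal. Fix $Y$ as in Lemma~\ref{L:detect}.

Suppose that $H\otimes S$ vanishes on $\T^+\cap\T^{\leq-b}$. Then
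\[
F_S(Z)=H(Z^{\geq-n})\otimes S
\]
is independent of $n\geq b$. It extends $H\otimes S$ to $\T$, and it inverts morphisms with fiber in $\T^{\leq-b-2}$. By the $3\times3$ lemma, every triangle maps to a triangle in $\T^+$ by such morphisms. So $F_S$ is homological, and by Lemma~\ref{L:ext}(iii) it is good.

By Lemma~\ref{L:ext}(ii) this applies to each $S=R_\m$. Choose $i_0$ with $H(\Sigma^iY)=0$ for $i\geq i_0$. Lemma~\ref{L:detect}, applied to $0\to F_{R_\m}$, shows that $H(-)_\m$ vanishes on $\T^+\cap\T^{\leq-i_0-2}$ for every $\m$. Hence $F=F_R$ is defined. For large $n$ the map $F(\Sigma^iG)\to F(\Sigma^i(G^{\geq-n}))$ is invertible and factors through a value of $H$ on $\T^b_c$. So $F(\Sigma^iG)$ is finite.

Fix $\m$. By Lemmas~\ref{L:ext}(ii) and~\ref{L:summand} there are a compact $P$, an idempotent $e\in\Hom(P,P)_\m$ and an $x\in F(P)_\m$, such that $\varphi_x$ maps the image of $e$ in $\Hom(P,-)_\m$ isomorphically to $F(-)_\m$. The element $x$ and the idempotent $e$ are defined over some $S=R[1/s]$ with $s\notin\m$. Let $F'\subset\Hom(P,-)\otimes S$ be the image of $e$. We have a morphism of good functors $\varphi:F'\to F\otimes S$, invertible at $\m$.

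The $S$--modules $\bigoplus_iF'(\Sigma^iY)$ and $\bigoplus_iH(\Sigma^iY)\otimes S$ are finite. After changing $s$ we may therefore assume that $\varphi$ is invertible on every $\Sigma^iY$. By Lemma~\ref{L:detect} it is invertible on $\T^-$. Hence $H\otimes S$ vanishes on $\T^b_c\cap\T^{\geq a}$ for some $a$.

Finitely many of these $\Spec R[1/s]$ cover $\Spec R$. By Lemma~\ref{L:ext}(ii), $F$ vanishes on $\T^{\geq a}$ for some $a$. Now apply Lemma~\ref{L:summand} with $S=R$, and recall that idempotents split in $\T^c$.
\end{proof}

\section{Lattices in Brown--Comenetz duals}\label{S:lat}

If $\T$ came with a functor to $\mathbf D(R)$ lifting $\Hom(P,-)$, we could apply its right adjoint to a finite module $M$. In this section we build a substitute, which is good enough near a given prime.

\begin{notation}\label{N:lat}
Fix a prime $\p$, and a compact object $P$ annihilated by $\p^k$. Put $\bar R=R/\p^k$. A module $U$ is \emph{almost zero} if $sU=0$ for some $s\notin\p$, and \emph{almost finite} if $sU$ is finite for some $s\notin\p$. These are Serre classes. An almost finite module with $U_\p=0$ is almost zero.

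Let $J^0$ be the injective hull of $R/\p$ over $\bar R$. It has finite length over the artinian ring $\bar R_\p$. Choose a finite $\bar R$--submodule $M\subset J^0$ with $M_\p=J^0$, and let $(J^\bullet,d)$ be its minimal injective resolution over $\bar R$. Then $J^p_\p=0$ for $p>0$. We abbreviate $I_P(J^p)$ to $I^p$.
\end{notation}

\begin{lemma}\label{L:tower}
There are objects $W_r\in\T^{\geq-b_P}$ with $W_0=I^0$, elements $s_r\notin\p$, and triangles
\[
\Sigma^{-r-1}I^{r+1}\to W_{r+1}\to W_r\to\Sigma^{-r}I^{r+1}\qquad(r\geq0),
\]
such that the composite $\Sigma^{-r}I^r\to W_r\to\Sigma^{-r}I^{r+1}$ is induced by $s_rd^r$. Moreover $\pi^iW_r$ is almost finite for $i<r-b_P$.
\end{lemma}

\begin{proof}
Suppose the tower has been built as far as $W_r$. A homological functor $F$ on $\T^+$ gives a spectral sequence
\begin{equation}\label{eq:ss}
\E_1^{p,q}=F(\Sigma^qI^p)\ \Longrightarrow\ F(\Sigma^{p+q}W_r),\qquad 0\leq p\leq r,
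\end{equation}
whose first differential is induced, up to sign, by $s_pd^p$. Take $F=\Hom(X,-)$ with $X$ compact. Then $\E_1^{p,q}=\Hom(L^{-q},J^p)$, where $L^j=\Hom(P,\Sigma^jX)$ is finite. For $p<r$ the module $\E_2^{p,q}$ agrees with $\Ext^p_{\bar R}(L^{-q},M)$ modulo almost zero modules, and so it is almost finite. For $X=G$ the terms with $q<-b_P$ vanish, which proves the last assertion.

To construct $W_{r+1}$ take $X=P$. Let $K$ be the kernel of the edge map
\[
\E_1^{r,0}=\Hom(P,I^r)\longrightarrow\Hom(P,\Sigma^rW_r),
\]
and let $K_1\subset K$ be the image of the first differential. The quotient $K/K_1$ is filtered by the images of the higher differentials. These start in columns $p<r$, so $K/K_1$ is almost finite. It vanishes at $\p$, because $J^r_\p=0$ if $r>0$ while $K=0$ if $r=0$. Hence $s_rK\subset K_1$ for some $s_r\notin\p$.

Let $\varepsilon:\Hom(P,I^r)\to J^r$ correspond to the identity of $I^r$. Then $d^r\varepsilon$ kills $K_1$, so $s_rd^r\varepsilon$ kills $K$. Since $J^{r+1}$ is injective, $s_rd^r\varepsilon$ extends to a map $\Hom(P,\Sigma^rW_r)\to J^{r+1}$. This is a morphism $W_r\to\Sigma^{-r}I^{r+1}$ with the required composite. Let $W_{r+1}$ be its fiber.
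\end{proof}

\begin{remark}\label{R:ss}
Now take $F=H$ in \eqref{eq:ss}. By \eqref{eq:I} we have $\E_1^{p,-j}=\Hom(\bN^j_P,J^p)$, and
\[
\E_2^{p,-j}\cong\Ext^p_{\bar R}(\bN^j_P,M)\qquad\text{for }p<r,
\]
up to kernels and cokernels annihilated by a power of $s_0\cdots s_{r-1}$. We say that this term lies in \emph{row $j$}; its total degree is $p-j$. The differentials from $\E_2$ onwards increase $p$, $j$ and the total degree, the last by exactly one.
\end{remark}

\begin{lemma}\label{L:finite}
Let $a$ be an integer. For all sufficiently large $r$ there are an object $Y\in\T^b_c$, a morphism $Y\to W_r$ and an $s\notin\p$ with the following property. If $H\otimes S$ vanishes on $\T^{\geq\alpha+1}$ and $\ell\leq a-\alpha$, then $s\,H(\Sigma^\ell W_r)\otimes S$ lies in the image of $H(\Sigma^\ell Y)\otimes S$.
\end{lemma}

\begin{proof}
Take $N,n$ from Reminder~\ref{R:N}(ii) for $a$ and $b=-b_P-c-2$, and let $r>n+b_P$. Choose a corresponding triangle $E\to W_r^{\leq a}\to D$.

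Put $Z_0=W_r$. Suppose $\pi^iZ_j$ is almost finite for $|i|\leq n$, as it is for $j=0$. Choose $f_j\notin\p$ making these $f_j\pi^iZ_j$ finite. Let $Z_{j+1}$ be the cone of a morphism to $Z_j$, from a finite sum of shifts of $G$, which hits their generators. Then $\pi^iZ_{j+1}$ is almost finite for $|i|\leq n$, and $f_j$ times $Z_j\to Z_{j+1}$ induces zero on these $\pi^i$.

Put $s=f_0\cdots f_{N-1}$. By Lemma~\ref{L:ghost}, $s$ times $E\to W_r$ factors through the fiber of $Z_0\to Z_N$. This fiber is compact, so its morphism to $W_r$ factors through some $Y\in\T^b_c\cap\T^{\geq-b_P-c}$. We have $\Hom(\Sigma^{-1}D,Y)=0=\Hom(D,W_r)$. Therefore $E\to Y$ extends to $W_r^{\leq a}$, and $s$ times the truncation map $W_r^{\leq a}\to W_r$ factors through $Y$.

Finally $\Sigma^\ell(W_r^{\geq a+1})$ lies in $\T^{\geq\alpha+1}$. Hence $H\otimes S$ takes $\Sigma^\ell(W_r^{\leq a})\to\Sigma^\ell W_r$ to a surjection.
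\end{proof}

\section{A criterion for constancy}\label{S:const}

\begin{prop}\label{P:const}
Let $H$ be locally finite and let $S$ be admissible. Then $H$ is constant over $S$ in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $S$ is local with maximal ideal $\n$, and $H$ is constant over $S[1/x]$ for every $x\in\n$.
\item $H$ is constant over $S_\m$ for every maximal ideal $\m$ of $S$, and $\depth S_\m$ is bounded on those $\m$ that lie in $\Supp\T$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose not. Among the ideals of $R$ some power of which annihilates a compact $P$ with a nonconstant $\bN^i_P\otimes S$, choose a maximal one $\p$. Fix such a $P$.

The ideal $\p$ is prime. For if $xy\in\p$ with $x,y\notin\p$, then for large $j$ the object $P$ is a summand of $P/(xy)^j$. This is an extension of $P/x^j$ and $P/y^j$, whose pro-modules are constant by maximality. Clearly $\p S\neq S$. Also $\p\in\Supp\T$, since otherwise an element outside $\p$ would annihilate $G$, and a power of it would annihilate $P$.

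Adopt Notation~\ref{N:lat} and tensor everything with $S$. Write $\bar S=\bar R\otimes S$ and $\bN^i=\bN^i_P\otimes S$, and abbreviate $\Ext^p_{\bar S}(\bX,M\otimes S)$ to $\Ext^p(\bX)$. We keep the names $M$ and $J^p$ for the localized modules, and ``almost finite'' now refers to $S$. We know:
\begin{ro}
\item $\bN^i=0$ for $i\gg0$.
\item For $f\notin\p$ there are exact sequences $0\to\bN^i/f\to L\to\bN^{i+1}[f]\to0$ with $L$ constant. This follows from \eqref{eq:kos} and the maximality of $\p$.
\item In any given total degree, the spectral sequence of Remark~\ref{R:ss} has almost finite abutment once $r$ is large. This is Lemma~\ref{L:finite}.
\end{ro}

\smallskip\noindent\emph{Step 1: the generic point.}
At $\p$ the spectral sequence is concentrated in the column $p=0$. By (iii) the module $\Hom(\bN^i,J^0)$ has finite length over $\bar R_\p$. Matlis duality is an anti-equivalence between pro-modules and modules over this artinian ring, so $\bN^i_\p$ is constant.

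Represent the isomorphism from $\bN^i_\p$ to a finite $\bar R_\p$--module on one term of $\bN^i$, and let $N^i$ be the image of that term. This gives a morphism $\bN^i\to N^i$, invertible at $\p$, to a finite $\bar S$--module on which the elements outside $\p$ act injectively. Let $\bK^i$ and $\bQ^i$ be its kernel and cokernel, and put
\[
\bC^i=\bK^i\oplus\bQ^{i-1}.
\]
These pro-modules vanish at $\p$, and they are zero for $i\gg0$.

\smallskip\noindent\emph{Step 2: a corner of the spectral sequence.}
Let $\CC$ be a Serre class of $\bar S$--modules containing the almost finite ones, and let $i$ and $t\geq0$ be integers. Assume:
\begin{itemize}
\item[($\alpha$)] $\Ext^p(\bC^j)\in\CC$ whenever $j>i$ or $p-j<t-i$.
\item[($\beta$)] If $\Ext^t(\bK^i)\in\CC$, then $\Ext^p(\bK^i)\in\CC$ for all $p$.
\end{itemize}
We claim that $\Ext^t(\bC^i)\in\CC$.

Work modulo $\CC$. The modules $\Ext^p(N^j)$ are then zero, so for all $p$ and $j$ there are exact sequences
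\begin{multline}\label{eq:les}
\Ext^{p-1}(\bK^j)\to\Ext^{p+1}(\bQ^j)\to\Ext^p(\bN^j)\\
\to\Ext^p(\bK^j)\to\Ext^{p+2}(\bQ^j).
\end{multline}
By ($\alpha$), $\Ext^p(\bN^j)=0$ if $j>i$ or $p-j<t-i$. Moreover $\Ext^p(\bN^i)=\Ext^p(\bK^i)$ for all $p$. Using (i) and (iii), choose $r>t$ so large that the abutment is almost finite in total degree $t-i$, and the column $p=r$ is zero in total degrees $\leq t-i+1$.

No term of total degree $t-i$ receives a differential. The differentials leaving $\Ext^t(\bN^i)$ land in rows $j>i$, and vanish. So this term survives, and must be zero. Thus $\Ext^t(\bK^i)=0$, and by ($\beta$) we get $\Ext^p(\bN^i)=0$ for all $p$. The same reasoning now applies to the term $\Ext^{t-1}(\bN^{i-1})$ and shows that it is zero. Since $\Ext^{t-2}(\bK^{i-1})=0$ by ($\alpha$), the sequence \eqref{eq:les} gives $\Ext^t(\bQ^{i-1})=0$. The claim follows.

\smallskip\noindent\emph{Step 3: in case \textup{(a)}, each $\bC^i$ is annihilated by an element outside $\p$.}
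If $\p S=\n$ then $\bC^i=0$, so assume otherwise. Let $\bX$ be any one of the $\bK^j$ or $\bQ^j$. For $x\in\n$ the pro-module $\bX[1/x]$ is constant and vanishes at $\p$. Letting $x$ run over generators of $\n$, we find an $s\notin\p$ such that $s\bX$ vanishes after inverting any one of them. Every morphism from $s\bX$ to a module then lands in the $\n$--torsion submodule.

Let $\widehat S$ be the completion of $\bar S$, and let $(-)^\vee$ denote Hom into the injective hull of the residue field of $\bar S$. Pick $f\in\n\setminus\p S$. By (ii) the module $(\bN^j)^\vee[f]=(\bN^j/f)^\vee$ is a quotient of $L^\vee$, hence artinian. So the $\n$--torsion module $(\bN^j)^\vee$ has finite socle, and is artinian. It follows that $\bX^\vee$ is artinian, and $\widehat X=\bX^{\vee\vee}$ is a finite $\widehat S$--module.

Put $F=(\Gamma_\n J^\bullet)^\vee$. This is a complex of finite free $\widehat S$--modules in homological degrees $\geq0$, and
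\[
\Ext^p(s\bX)^\vee=H^p\big(\Hom(s\bX,\Gamma_\n J^\bullet)\big)^\vee=H_p\big(s\widehat X\otimes_{\widehat S}F\big).
\]
By local duality $F$ is the dual of $M\otimes\widehat S$ with respect to a dualizing complex. So it has the same support as $M\otimes\widehat S$, namely all of $\Spec\widehat S$.

Let $\q$ be a prime of $\widehat S$ lying over $\p$. The exact functor $\Theta(U)=(U^\vee)_\q$ kills almost zero modules. It also kills finite modules, since their duals are $\n$--torsion. Therefore
\[
\Theta\Ext^p(\bX)=H_p(\widehat X_\q\otimes F_\q).
\]
Let $t$ be the least integer with $H_t(F_\q)\neq0$. The displayed module vanishes for $p<t$. For $p=t$ it is $\widehat X_\q\otimes H_t(F_\q)$, which vanishes only if $\widehat X_\q=0$, and in that case it vanishes for all $p$. If some $\widehat C^i_\q$ were nonzero, take the largest such $i$. Then ($\alpha$) and ($\beta$) hold for $\CC=\ker\Theta$, and Step~2 gives a contradiction.

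Thus $\widehat X$ vanishes at every prime over $\p$, that is $\widehat X\otimes_{\bar S}\bar S_\p=0$. Being finite over $\widehat S$, it is annihilated by some $s'\notin\p$. Hence $(s's\bX)^\vee=0$. As morphisms from $s's\bX$ to finite modules land in submodules of finite length, we conclude that $s's\bX=0$.

\smallskip\noindent\emph{Step 4: in case \textup{(b)}, for each $i$ there is an $s\notin\p$ such that $\bC^i_\m=0$ for all maximal ideals $\m\not\ni s$.}
Now each $\bC^j_\q$ is constant. Put
\[
\Omega(t,j)=\{\q\in\Spec\bar S\mid\depth M_\q=t\text{ and }\bC^j_\q\neq0\}.
\]
By Reminder~\ref{R:depth}(ii), $\depth M_\m\leq\depth S_\m$ on a dense open subset of $\Spec\bar S$. So $\depth M_\m$ is bounded on the maximal ideals in this subset, and it suffices to show that no $\Omega(t,j)$ is dense.

Otherwise choose a dense $\Omega(t,i)$ with $t-i$ minimal, as we may by (i). There are only finitely many nonempty $\Omega(t',j)$ with $t'-j<t-i$, and none is dense. Let $\Omega$ be the dense set left after removing their closures from $\Omega(t,i)$. At a point $\q\in\Omega$ we have $\bC^j_\q=0$ for $j>i$. By Reminder~\ref{R:depth}(i) we also have $\Ext^p(\bC^j)_\q=0$ for $p-j<t-i$, and
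\begin{equation}\label{eq:grade}
\Ext^t(\bX)_\q=0\iff\bX_\q=0\qquad\text{for }\bX=\bK^i\text{ or }\bC^i.
\end{equation}
Let $\CC$ be the class of modules $U$ for which there are a finite submodule $U'$ and an $s\notin\p$, such that $(U/U')_\q=0$ for all $\q\in\Omega$ not containing $s$. This is a Serre class containing the almost finite modules. If $U\in\CC$ and $U_\p=0$, one may take $U'=0$ after changing $s$. So ($\alpha$) holds, and ($\beta$) follows from \eqref{eq:grade}. By Step~2, $\Ext^t(\bC^i)$ vanishes at some $\q\in\Omega$. This contradicts \eqref{eq:grade}.

\smallskip\noindent\emph{Step 5: the conclusion.}
Let $i$ be the largest integer with $\bN^i$ nonconstant. By (ii), $\bN^i/f$ is constant for every $f\notin\p$. We first prove:
\begin{itemize}
\item[($*$)] If $\bX$ is $\bK^i$ or $\bQ^i$, and $\bX/f$ is constant for all $f\notin\p$, then $\bX$ is constant.
\end{itemize}
It suffices to find a $g\notin\p$ with $g\bX=0$. In case (a) this is Step~3. In case (b), Step~4 gives an $s\notin\p$ with $\bX_\m=0$ whenever $s\notin\m$. For $g\notin\p$ the pro-module
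\[
L_g=g\bX/sg\bX=\ker(\bX/sg\to\bX/g)
\]
is constant, and multiplication by $g'\notin\p$ is an epimorphism $L_g\to L_{gg'}$. Choose $g$ so that the kernel of $L_1\to L_g$ is maximal. Then all the maps $L_g\to L_{gg'}$ are invertible. For each $\m$, the finite module $\bX_\m$ vanishes at $\p$, so some $g'\notin\p$ annihilates it. Hence $(L_g)_\m=0$. If $s\in\m$, Nakayama's lemma gives $g\bX_\m=0$, and if $s\notin\m$ we know this already. By Reminder~\ref{R:pro} we get $g\bX=0$, proving ($*$).

Now $\bQ^i/f$ is the cokernel of $\bN^i/f\to N^i/f$, so it is constant. By ($*$) so is $\bQ^i$. The image of $\bN^i\to N^i$ is therefore a submodule $N'\subset N^i$. Each $f\notin\p$ acts injectively on $N'$, so
\[
0\to\bK^i/f\to\bN^i/f\to N'/f\to0
\]
is exact and $\bK^i/f$ is constant. By ($*$) so is $\bK^i$. But then $\bN^i$ is an extension of constant pro-modules, a contradiction.
\end{proof}

\begin{corollary}\label{C:findim}
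A locally finite $H$ is constant over every admissible $S$ of finite Krull dimension.
\end{corollary}

\begin{proof}
Use induction on $\dim S$, starting from the zero ring. Localizations of $S$ are admissible. If $S$ is local then $\dim S[1/x]<\dim S$ for $x\in\n$, and Proposition~\ref{P:const}(a) applies. The general case follows from the local one by Proposition~\ref{P:const}(b).
\end{proof}

\section{The proof of Theorem~\ref{T:main}(ii)}

It remains to pass from a bound at each maximal ideal to a uniform bound.

\begin{prop}\label{P:unif}
Assume $\delta<\infty$. If $H$ is locally finite and bounded above at every maximal ideal, then $R$ is admissible.
\end{prop}

\begin{proof}
By Lemma~\ref{L:ext}(ii) each $R_\m$ is admissible, and by Corollary~\ref{C:findim} $H$ is constant over it. Let $\alpha(\m)$ be the largest $\alpha$ such that $H(-)_\m$ is nonzero on $\T^{\geq\alpha}$. We ignore the $\m$ for which $H(-)_\m=0$. We must bound $\alpha(\m)$ from above.

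Let $n$ be the integer of Lemma~\ref{L:coapprox} for $a=0$. Take $Z\in\T^{\geq\alpha(\m)}$ with $H(Z)_\m\neq0$, and apply that lemma, suitably shifted. The map $H(Z)_\m\to H(V)_\m$ is injective. By \eqref{eq:I} it follows that
\begin{equation}\label{eq:top}
(\bN^j_G)_\m\neq0\quad\text{for some }j\geq\alpha(\m)-n.
\end{equation}
In particular $\m\in\Supp\T$. By noetherian induction it suffices to bound $\alpha(\m)$ on a nonempty open subset of $V(\p)$, for each $\p\in\Supp\T$.

Let $\p$ have $e$ generators and put $P=\Sigma^{-e}(G\kos\p)$. For $\m\supset\p$ let $h(\m)$ be the largest $j$ with $(\bN^j_P)_\m\neq0$. From \eqref{eq:top}, \eqref{eq:kos} and Nakayama's lemma we get $h(\m)\geq\alpha(\m)-n$.

Adopt Notation~\ref{N:lat}, and apply Lemma~\ref{L:finite} with $a=\delta+n$ and some $r>\delta$. This gives $Y$ and $s$. We may assume that $s$ is divisible by $s_0\cdots s_{r-1}$. By Reminder~\ref{R:depth}(ii) we may also assume that $\depth M_\m\leq\delta$ for all maximal $\m\supset\p$ with $s\notin\m$. Fix such an $\m$.

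Among the pairs $(\q,i)$ with $\q\subset\m$ and $(\bN^i_P)_\q\neq0$, choose one minimizing $\ell=t-i$, where $t=\depth M_\q$. Then $\ell\leq\delta-h(\m)$ and $i\leq h(\m)$. Hence
\[
t\leq\delta<r\qquad\text{and}\qquad\ell\leq a-\alpha(\m).
\]
Localize the spectral sequence of Remark~\ref{R:ss} at $\q$. By minimality the rows $j>i$ vanish. By Reminder~\ref{R:depth}(i) the terms $\E_2^{p,-j}$ with $p<r$ and $p-j<\ell$ vanish, while $\E_2^{t,-i}\neq0$. This last term therefore survives, and $H(\Sigma^\ell W_r)_\m\neq0$.

Since $s\notin\m$, Lemma~\ref{L:finite} gives $H(\Sigma^\ell Y)\neq0$. As $H$ is locally finite, this forces $\ell\geq\ell_0$ for some $\ell_0$ depending only on $Y$. Thus $\alpha(\m)\leq a-\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(ii)}]
For $A\in\T^-_c$ the functor $\Y(A)$ has finite values and vanishes on some $\T^{\geq a}$. Conversely, let $H$ be locally finite and bounded above at every maximal ideal. By Proposition~\ref{P:unif} the ring $R$ is admissible. By Corollary~\ref{C:findim} and Proposition~\ref{P:const}(b), $H$ is constant over $R$. Proposition~\ref{P:crit} completes the proof.
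\end{proof}

\section{The proof of Theorem~\ref{T:main}(iii)}

\begin{lemma}\label{L:koszul}
Let $\m$ be a maximal ideal and $P=G\kos\m$. Let $B\in\T^b_c$ satisfy $(\pi^jB)_\m=0$ for $j<0$, and put $L=\bigoplus_j\pi^jB$. If $t\geq0$ and $\depth L_\m\geq t$, then $\Hom(P,\Sigma^iB)=0$ for $i<t$.
\end{lemma}

\begin{proof}
These modules are annihilated by a power of $\m$, so they may be computed after localizing at $\m$. As $P$ is built from the $\Sigma^jG$ with $j\geq0$, the lemma holds if $t=0$ or $L_\m=0$. Otherwise choose $x\in\m$ regular on $L_\m$. Then $\pi^j(B/x)_\m=(\pi^jB)_\m/x$, so by induction $\Hom(P,\Sigma^{i-1}(B/x))=0$ for $i<t$. Hence $x$ acts on $\Hom(P,\Sigma^iB)$ both injectively and nilpotently.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(iii)}]
Choose a minimal closed subset of $\Supp\T$ on whose closed points $\depth R_\m$ is unbounded. It is irreducible, say $V(\p)$. Pick maximal ideals $\m_n\supset\p$ with $\depth R_{\m_n}\geq n$. By minimality, a proper closed subset of $V(\p)$ contains $\m_n$ for only finitely many $n$. Reminder~\ref{R:depth}(ii), applied to $R$, shows that $\depth(R/\p)_{\m_n}\to\infty$. It follows that $\depth L_{\m_n}\to\infty$ for every finite module $L$: use the same reminder if $L_\p\neq0$, and note that otherwise $L_{\m_n}=0$ for large $n$.

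Put $P_n=G\kos\m_n\in\T^{\leq0}$. By Lemma~\ref{L:koszul},
\begin{equation}\label{eq:escape}
\text{for each }B\in\T^b_c,\quad\Hom(P_n,B)=0\quad\text{for }n\gg0.
\end{equation}
So $H=\bigoplus_n\Y(P_n)$ takes finite values. It vanishes on $\T^b_c\cap\T^{\geq1}$, and hence it is locally finite.

Nakayama's lemma gives $\pi^0P_n\neq0$. Choose $b\geq0$ with $\Hom(G,\T^{\leq-b-1})=0$ and put $Z_n=P_n^{\geq-b}$. The truncation map $u_n:P_n\to Z_n$ is injective on $\pi^0$, hence nonzero.

Suppose $H\cong\Y(A)$. By Lemma~\ref{L:ext}(i), the functors $\Hom(A,-)$ and $\bigoplus_k\Hom(P_k,-)$ agree on $\T^+$. The first respects the product $\prod_nZ_n\in\T^{\geq-b}$. So a single element of $\bigoplus_k\Hom(P_k,\prod_nZ_n)$ projects, for each $n$, to $u_n$ in the $n$th summand of $\bigoplus_k\Hom(P_k,Z_n)$. This is impossible, since that element has only finitely many nonzero components.
\end{proof}

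\begin{remark}\label{R:SGdepth}
The same construction shows that \eqref{SG} implies $\delta<\infty$. Under \eqref{SG} all the $Z_n$ lie in $\ogen{G'}_N^{[-b-M,M]}$, by Example~\ref{E:SG}. Since $P_n$ is compact and $u_n\neq0$, each $P_n$ has a nonzero morphism to $\bigoplus_{|i|\leq b+M}\Sigma^iG'$. This contradicts \eqref{eq:escape}.
\end{remark}

\end{document}
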